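\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\SSur}{\mathrm{SS}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\seeproof}[1]{\noindent\emph{Proof.} See Appendix~\ref{#1}.\hfill$\square$\par\medskip}

\title{Algorithmic Recommendations and Direct Mechanisms:\\ A Short Proof of Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

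\begin{document}
\maketitle

\begin{abstract}
Ichihashi and Smolin show that a recommendation algorithm, which sees values and posted prices but controls neither payments nor purchases, matches the optimal direct mechanism for every objective between total surplus and buyer surplus. We give a short, self-contained proof of this theorem in full generality. The proof uses a deterministic scoring rule that reads each price as a cost, rounding down when several costs share a price. This rounding almost surely changes no seller's critical cost. Buyer obedience and seller optimality then take one line each.
\end{abstract}

\section{Introduction}

A shopping algorithm has few instruments. It can choose which product a buyer hears about, but the sellers set the prices and the buyer may walk away. Theorem~1 of \citet{IS26} says that these limits cost nothing when the designer maximizes a weighted average of buyer surplus and total surplus: optimal algorithms and optimal direct mechanisms have the same allocation and the same division of surplus. In this paper, we give a simpler proof of that theorem.

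We keep the original setting. There are any number of sellers, their private costs may have different distributions, and the buyer's values may be correlated and may have atoms and gaps. A standard virtual-surplus calculation bounds what any mechanism or algorithm can achieve. The work lies in finding an algorithm that attains the bound. One would like to infer each seller's cost from her price, but a whole interval of costs may have to post the same price.

Ichihashi and Smolin handle such pools with a general implementation lemma. They prove that the price schedule is monotone and that the probability of trade is constant inside each pool. Their algorithm averages the direct allocation over the cost profiles consistent with the prices. They verify equilibrium separately for unpooled types, interior types of pools, and endpoints of pools, and then show that averaging preserves surplus. Finally, they check that the optimal mechanism meets the hypotheses of the lemma.

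We replace all of these steps with one observation. Suppose that the algorithm treats every member of a pool as its lowest-cost member. This almost never turns a seller from a loser into a winner against her rivals' true costs. It therefore almost never hurts a rival, because overtaking the true winner is exactly such a turn. Hence each seller faces the same competition as in the direct mechanism, and incentives can be checked for all types and all prices at once.

\medskip
\noindent\emph{Related literature.} The model and the theorem are due to \citet{IS26}, and so are several of our ingredients. They compute the equilibrium price as an expected critical cost and trace buyer obedience to the fact that the critical cost is at most the value. At the end of their proof, they also note that critical costs put no mass inside a pool, which corresponds to part~(i) of our Lemma~\ref{lem:round}. With one seller, our algorithm is a variant of the threshold rule in their Corollary~1. An earlier version of their paper \citep{IS25} also treats several sellers and, as we recall it, ranks them by virtual surplus at the inverted price. We claim no novelty for that form of rule. Our contribution is part~(ii) of Lemma~\ref{lem:round} and the direct verification that it permits through definition~\eqref{eq:d}.

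We also draw on auction theory. The upper bound is the argument of \citet{M81} and \citet{BM82}. That a first-price bid equals the expected second-price payment conditional on winning is a familiar form of revenue equivalence \citep{M81,RS81}. \citet{HJNZ19} and \citet{BMPSV24} describe winner-pays-bid implementations that invert the bid function, which pooling prevents here. \citet{GN17} assign each interval of types the virtual value of one representative in order to approximate an optimal auction. In our setting the intervals are determined by equilibrium prices, and rounding loses nothing.

\section{Model}

A buyer wants at most one of $J\ge1$ products, each offered by a different seller. His values $\bv=(v_1,\dots,v_J)\in[0,1]^J$ have an arbitrary joint distribution. Seller $j$ has a cost $c_j\in[0,1]$, with distribution function $F_j$ and a density $f_j$ that is positive on $(0,1)$. The variables $\bv,c_1,\dots,c_J$ are mutually independent. An \emph{algorithm} maps each pair $(\bv,\bp)\in[0,1]^J\times\mathbb{R}_+^J$ of values and prices to a lottery over recommending one of the sellers and recommending nobody.

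\paragraph{Timing.}
The algorithm is announced first. Each seller learns her own cost, and the sellers post prices simultaneously, possibly at random. The algorithm then acts on $(\bv,\bp)$. The buyer does not see $\bv$. If seller $j$ is recommended, he sees $j$ and $p_j$ and chooses whether to buy from her. A sale gives him $v_j-p_j$ and gives her $p_j-c_j$. No other trade is possible, and a player who does not trade gets zero. Equilibrium means perfect Bayesian equilibrium.

\paragraph{Objective.}
Let $\BS$ be the buyer's expected payoff, $\SSur$ the sellers' total expected profit, and $\TS=\BS+\SSur$. For a weight $\alpha\in[0,1]$, fixed throughout, the objective is
\[
\W_\alpha\triangleq\alpha\BS+(1-\alpha)\TS=\TS-\alpha\SSur .
\]
We maintain the regularity condition of \citet{IS26}.

\begin{assumption}[Regularity]
Each function $x\mapsto x+F_j(x)/f_j(x)$ is continuous and strictly increasing on $[0,1]$.
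\end{assumption}

The \emph{virtual cost} $\gamma_j(x)\triangleq x+\alpha F_j(x)/f_j(x)$ is a convex combination of this function and the identity. It is therefore continuous and strictly increasing, and $\gamma_j(x)\ge x$.

\section{Analysis}

\subsection{A Scoring Algorithm}

Given values $\bv$ and cost reports $\bx\in[0,1]^J$, the \emph{score} of seller $j$ is $v_j-\gamma_j(x_j)$. She \emph{wins} at $(\bv,\bx)$ if her score is positive and strictly greater than every rival's score. Her score is continuous and decreasing in $x_j$, and it is nonpositive for $x_j\ge v_j$. Thus there is a threshold $y_j(\bv,\bx_{-j})\in[0,v_j]$, nondecreasing in $\bx_{-j}$, such that
\begin{equation}\label{eq:win}
j\text{ wins at }(\bv,\bx)\quad\Longleftrightarrow\quad x_j<y_j(\bv,\bx_{-j}).
\end{equation}
Her \emph{critical cost} is the random variable $Y_j\triangleq y_j(\bv,\bc_{-j})$. It is independent of $c_j$ and satisfies $Y_j\le v_j$.

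For each price $p\ge0$, define the \emph{imputed cost}
\begin{equation}\label{eq:d}
d_j(p)\triangleq\min\bigl\{x\in[0,1]:\ \E\bigl[(Y_j-p)\one\{Y_j>x\}\bigr]\ge0\bigr\}.
\end{equation}
The minimum exists because the expectation is right-continuous in $x$ and is zero at $x=1$. The \emph{scoring algorithm} recommends the seller who wins at $(\bv,d_1(p_1),\dots,d_J(p_J))$, and recommends nobody if no seller wins.

The candidate equilibrium price of seller $j$ with cost $x$ is $b_j(x)\triangleq\E[Y_j\mid Y_j>x]$ if $\Pr[Y_j>x]>0$, and $b_j(x)\triangleq2$ otherwise.\footnote{These maps are Borel measurable: the sets $\{y_j>x\}$ are relatively open by \eqref{eq:win}, $d_j$ is nondecreasing, and $b_j$ is a ratio of right-continuous functions on the interval where $\Pr[Y_j>x]>0$.} In both cases,
\begin{equation}\label{eq:b}
b_j(x)>x\qquad\text{and}\qquad \E\bigl[(Y_j-b_j(x))\one\{Y_j>x\}\bigr]=0.
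\end{equation}
At these prices, the algorithm imputes the cost $\hat c_k\triangleq d_k(b_k(c_k))$ to seller $k$. The threshold that seller $j$ actually faces is thus $\hat Y_j\triangleq y_j(\bv,\hat{\bc}_{-j})$.

\begin{lemma}[Rounding Lemma]\label{lem:round}
For each seller $j$:
\begin{enumerate}
\item[(i)] for every $x\in[0,1]$, the number $\hat x=d_j(b_j(x))$ satisfies $\hat x\le x$ and $\Pr[\hat x<Y_j\le x]=0$;
\item[(ii)] $\hat Y_j=Y_j$ almost surely.
\end{enumerate}
\end{lemma}
\seeproof{app:round}

Part~(i) says that costs are rounded down and that a seller gains nothing from her own rounding. Part~(ii) says that she loses nothing from her rivals' rounding. Both hold even when the rounding is large.

\begin{example}[Pooling]
Let $\alpha=0$ and $J=2$, with uniform costs and $\bv=(1,1/2)$. Then $Y_1=\min\{1,c_2+1/2\}$ and $Y_2=\max\{0,c_1-1/2\}$. Every type $c_1\le1/2$ posts $\E[Y_1]=7/8$ and is assigned the cost $\hat c_1=0$. Seller~2 is unaffected, because her critical cost is zero throughout this pool.\hfill$\lozenge$
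\end{example}

\begin{lemma}[Equilibrium]\label{lem:eq}
The scoring algorithm has an equilibrium in which each seller $j$ posts $b_j(c_j)$ and, almost surely, sells if and only if she wins at $(\bv,\bc)$.
\end{lemma}
\seeproof{app:eq}

The inequality in \eqref{eq:d} serves both sides of the market. Whatever price a seller posts, it is at most her average critical cost on the sales she makes. The buyer accepts, because the critical cost is at most his value. The seller can earn no more than if she were paid $Y_j$ and sold exactly when $Y_j$ exceeds her cost, and the price $b_j(c_j)$ earns that much.

\subsection{Equivalence}

A \emph{direct mechanism} consists of sale probabilities $q_j(\bv,\bc)\ge0$ with $\sum_jq_j\le1$ and payments $t_j(\bv,\bc)$ from the buyer to the sellers. Write
\[
Q_j(x)=\E[q_j(\bv,x,\bc_{-j})],\qquad T_j(x)=\E[t_j(\bv,x,\bc_{-j})],\qquad U_j(x)=T_j(x)-xQ_j(x).
\]
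The mechanism is \emph{incentive compatible} if $U_j(x)\ge T_j(x')-xQ_j(x')$ for all $j,x,x'$. It is \emph{seller individually rational} if $U_j(x)\ge0$ for all $j,x$.

\begin{definition}[Optimality]
An \emph{$\alpha$-optimal mechanism} maximizes $\W_\alpha$ subject to these two constraints; when $\alpha=0$, it is also required to have $U_j(1)=0$ for all $j$. An \emph{$\alpha$-optimal algorithm} is a pair of an algorithm and an equilibrium that maximizes $\W_\alpha$ over all such pairs.
\end{definition}

\begin{theorem}[Ichihashi and Smolin]\label{thm:main}
Let $\alpha\in[0,1]$. Then $\alpha$-optimal mechanisms and $\alpha$-optimal algorithms exist, and all of them yield the same $\BS$, $\TS$, and $\W_\alpha$. All of them also have the same ex post allocation: almost surely, seller $j$ sells if and only if she wins at $(\bv,\bc)$.
\end{theorem}
\seeproof{app:main}

Given Lemma~\ref{lem:eq}, only the classical argument remains. Every equilibrium induces a direct mechanism, no mechanism does better than the expected highest nonnegative score, and attaining this bound determines the allocation and the rents.

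\section{Conclusion}

The equivalence between optimal algorithms and optimal mechanisms follows from one property of scoring rules: rounding pooled costs down preserves critical costs. This is why the theorem can be proved without a general implementation result. The implementation lemma of \citet{IS26} also covers allocations that do not come from scores, and they use it for other results. We neither use nor reprove it.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}
\begin{proof}
(i) Let $p=b_j(x)$. By \eqref{eq:b}, $x$ belongs to the set in \eqref{eq:d}, so $\hat x\le x$. Subtracting the equality in \eqref{eq:b} from the inequality in \eqref{eq:d} at $\hat x$ gives
\[
\E\bigl[(Y_j-p)\one\{\hat x<Y_j\le x\}\bigr]\ge0 .
\]
On this event $Y_j\le x<p$, so the event has probability zero.

(ii) By (i), $\hat c_k\le c_k$ for all $k$, so $\hat Y_j\le Y_j$. Consider a realization with $\hat Y_j<c_j<Y_j$. By \eqref{eq:win}, seller $j$ wins at $(\bv,\bc)$. The report $\hat Y_j$ gives her a higher, hence positive, score, yet by \eqref{eq:win} it does not win against $\hat{\bc}_{-j}$. So some rival $k$ has
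\[
v_k-\gamma_k(\hat c_k)\ \ge\ v_j-\gamma_j(\hat Y_j)\ >\ v_j-\gamma_j(c_j).
\]
The right side is positive and is the highest true score. Thus, against the true costs $\bc_{-k}$, seller $k$ wins with the report $\hat c_k$ but not with $c_k$. That is, $\hat c_k<Y_k\le c_k$.

For each $k$, this last event has probability zero, by (i) and the independence of $c_k$ and $Y_k$. Since $c_j$ is atomless and independent of $(\hat Y_j,Y_j)$, we obtain
\[
0=\Pr[\hat Y_j<c_j<Y_j]=\E\bigl[F_j(Y_j)-F_j(\hat Y_j)\bigr].
\]
Because $F_j$ is strictly increasing on $[0,1]$, $\hat Y_j=Y_j$ almost surely.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:eq}}\label{app:eq}
\begin{proof}
Let seller $j$ post any price $p\ge0$ while each rival $k$ posts $b_k(c_k)$. By \eqref{eq:win}, she is recommended if and only if $\hat Y_j>d_j(p)$. By Lemma~\ref{lem:round}(ii), this event almost surely coincides with $A=\{Y_j>d_j(p)\}$.

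\emph{Buyer.} By $v_j\ge Y_j$ and \eqref{eq:d},
\[
\E[(v_j-p)\one_A]\ \ge\ \E[(Y_j-p)\one_A]\ \ge\ 0 .
\]
Seller $j$'s price carries no information about $(\bv,\bc_{-j})$. Hence, if $\Pr[A]>0$, the buyer's belief about these variables after the recommendation is the prior conditioned on $A$. Buying is then optimal, and we let him buy. If $\Pr[A]=0$, assign him any belief and a best reply to it; this affects no expected payoff.

\emph{Seller.} By \eqref{eq:d} again, the profit of type $x$ from the price $p$ is
\[
(p-x)\Pr[A]\ \le\ \E[(Y_j-x)\one_A]\ \le\ \E\bigl[(Y_j-x)\one\{Y_j>x\}\bigr].
\]
The right side does not depend on $p$. At $p=b_j(x)$, Lemma~\ref{lem:round}(i) gives $A=\{Y_j>x\}$ almost surely, so by \eqref{eq:b} both inequalities are equalities. Thus $b_j(x)$ is optimal for every type $x$. In this equilibrium, seller $j$ almost surely sells exactly when $c_j<Y_j$, that is, when she wins at $(\bv,\bc)$.
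\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
Any algorithm and equilibrium induce a direct mechanism, given by the sale probabilities and expected payments at each $(\bv,\bc)$. It is incentive compatible because a type can copy the pricing of any other type. It is seller individually rational because pricing at cost earns zero. It has $U_j(1)=0$ because the buyer never accepts a price above $1$.

Now take any incentive-compatible and seller individually rational mechanism. The function $U_j(x)=\max_{x'}\{T_j(x')-xQ_j(x')\}$ is convex and $1$-Lipschitz, with subgradient $-Q_j(x)$ at $x$. Hence $U_j(x)=U_j(1)+\int_x^1Q_j(z)\,\mathrm{d}z$, and Fubini's theorem gives the second of the identities
\begin{equation}\label{eq:surplus}
\TS=\sum_j\E\bigl[q_j\,(v_j-c_j)\bigr],\qquad
\SSur=\sum_j\left(U_j(1)+\E\left[q_j\,\frac{F_j(c_j)}{f_j(c_j)}\right]\right).
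\end{equation}
Writing $s_j=v_j-\gamma_j(c_j)$, we obtain
\begin{equation}\label{eq:bound}
\W_\alpha=\E\Bigl[\sum_jq_js_j\Bigr]-\alpha\sum_jU_j(1)\ \le\ \E\bigl[\max\{0,s_1,\dots,s_J\}\bigr].
\end{equation}
Conditional on $\bv$, the scores are independent and atomless, so $0,s_1,\dots,s_J$ are almost surely distinct. Equality in \eqref{eq:bound} therefore holds if and only if, for every $j$,
\begin{equation}\label{eq:tight}
q_j=\one\{j\text{ wins at }(\bv,\bc)\}\ \text{ almost surely}\qquad\text{and}\qquad \alpha U_j(1)=0 .
\end{equation}

The equilibrium of Lemma~\ref{lem:eq} induces a mechanism that satisfies \eqref{eq:tight} and has $U_j(1)=0$. So $\alpha$-optimal algorithms and $\alpha$-optimal mechanisms exist, and each of them satisfies \eqref{eq:tight}. Each also has $U_j(1)=0$: by \eqref{eq:tight} if $\alpha>0$, and by the first paragraph or the normalization if $\alpha=0$. Thus they all have the stated allocation and, by \eqref{eq:surplus}, the same $\TS$ and $\SSur$. They consequently have the same $\BS=\TS-\SSur$ and the same $\W_\alpha$.
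\end{proof}

\end{document}
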